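\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\hG}{\hat{\mathbb{G}}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\Wu}{\mathbb{W}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\om}{\omega}
\newcommand{\tmin}{\otimes_{\min}}
\newcommand{\tbar}{\mathbin{\overline{\otimes}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Amenability of co-representations by positivity]{Amenability of quantum group co-representations by a positivity argument}
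\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Ng and Viselter that a unitary co-representation of a locally compact quantum group is amenable whenever it weakly contains an amenable one. The tools are the Hahn--Banach theorem, the GNS construction and Parseval's identity. No operator space theory and no theory of completely positive maps is needed. The same tools give a short proof of their theorem relating amenability of a quantum group to nuclearity of its dual reduced $C^*$-algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Bekka \cite{Bek} called a unitary representation of a locally compact group on $\Hs$ amenable if $B(\Hs)$ has a state invariant under conjugation by the representation. He showed that every representation weakly containing an amenable one is amenable. The notion was carried over to quantum groups in \cite{Ng1,BCT,BT}. B\'edos, Conti and Tuset \cite{BCT} obtained Bekka's theorem for discrete quantum groups and asked about the general case, which was settled by Ng and Viselter \cite{NV}. As an application, Ng and Viselter found a quantum version of Ng's theorem \cite{Ng2} that a locally compact group $G$ is amenable exactly when $C_r^*(G)$ is nuclear and has a tracial state. Crann \cite{Cra} later strengthened this application.

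The proof in \cite{NV}, which is the only proof of the general weak containment theorem known to us, pulls an invariant mean back along an equivariant map $\Phi:B(\Hs_2)\to B(\Hs_1)$. The difficulty is that $\Phi$ need not be normal. Three results are used to construct $\Phi$ and prove its equivariance: Arveson's extension theorem, the operator space identification $A\tbar B\cong\mathcal{CB}(A_*,B)$, and Choi's theorem on multiplicative domains. An earlier equivariance result of the same kind, due to So{\l}tan and Viselter \cite{SV}, rests on the Effros--Kishimoto approximation theorem for completely bounded module maps.

In Section \ref{sec:corep} we keep the plan of pulling back the mean, but use none of these results. We obtain $\Phi$ by extending states. Equivariance amounts to moving $\Phi$ through an infinite sum of positive operators. Positivity alone gives this as an inequality, and since the two sides agree at $1$, the inequality is an equality. In Section \ref{sec:LCQG} we prove the full nuclearity theorem of \cite{NV} by the same means. There we do not need the injectivity of von Neumann algebras generated by nuclear $C^*$-algebras, and the invariance of tracial states takes a few lines. Item numbers from \cite{NV} refer to its arXiv version of September 2016.

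\section{Preliminaries}

Inner products are linear in the first variable. We put $\om_{\zeta,\eta}(x):=\ip{x\zeta}{\eta}$ and $\om_\zeta:=\om_{\zeta,\zeta}$. All representations of $C^*$-algebras are nondegenerate, and $\M(\cdot)$ denotes the multiplier algebra. A $C^*$-algebra $A$ is \emph{nuclear} if, for every $C^*$-algebra $B$, the maximal and minimal $C^*$-norms agree on the algebraic tensor product of $A$ and $B$.

Throughout, $\G=(L^\infty(\G),\Delta)$ is a locally compact quantum group (LCQG) in the sense of Kustermans and Vaes \cite{KV1,KV2}, and $\hG$ is its dual. The algebra $L^\infty(\G)$ is in standard form on $L^2(\G)$, so its predual $L^1(\G)$ is spanned by the states $\om_\zeta$, where $\zeta\in L^2(\G)$ is a unit vector. The reduced $C^*$-algebras $C_0(\G)$ and $C_0(\hG)$ act nondegenerately on $L^2(\G)$. The multiplicative unitary $W\in\M(C_0(\G)\tmin C_0(\hG))$ satisfies
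\[
\Delta(x)=W^*(1\otimes x)W\quad(x\in L^\infty(\G)),\qquad(\Delta\otimes\id)(W)=W_{13}W_{23}.
\]
The operators $\lambda(\om):=(\om\otimes\id)(W)$, $\om\in L^1(\G)$, form a dense subspace of $C_0(\hG)$.

A \emph{co-representation} of $\G$ on $\Hs$ is a unitary $U\in\M(C_0(\G)\tmin K(\Hs))$ with $(\Delta\otimes\id)(U)=U_{13}U_{23}$. By \cite{Kus}, there is a unitary $\Wu\in\M(C_0(\G)\tmin C_0^u(\hG))$ such that $\pi\mapsto(\id\otimes\pi)(\Wu)$ is a bijection from the representations of the universal $C^*$-algebra $C_0^u(\hG)$ to the co-representations of $\G$. For $\om\in L^1(\G)$, the slice $(\om\otimes\id)(\Wu)$ lies in $C_0^u(\hG)$. Taking adjoints shows that the same holds for $\Wu^*$.

We shall use the following textbook fact \cite[Proposition 2.10.2]{Dix}. We recall its proof to show how little it requires.

\begin{lem}\label{lem:ext}
Let $B$ be a $C^*$-subalgebra of a $C^*$-algebra $D$, and let $\pi$ be a representation of $B$ on $\Hs$. There is a representation $\sigma$ of $D$ on a Hilbert space $\Ks\supseteq\Hs$ such that $\sigma(b)\eta=\pi(b)\eta$ for all $b\in B$ and $\eta\in\Hs$.
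\end{lem}

\begin{proof}
Passing to direct summands, we may assume that $\pi$ has a cyclic unit vector $\xi$. Extend $\om_\xi\circ\pi$ to a state of $D$ by the Hahn--Banach theorem, and let $(\Ks,\sigma,\xi')$ be the GNS triple of the extension. Identify $\Hs$ with a subspace of $\Ks$ through the isometry $\pi(b)\xi\mapsto\sigma(b)\xi'$.
\end{proof}

\section{Weak containment and amenable co-representations}\label{sec:corep}

We first recall the two notions involved; see \cite{BCT,BT}.

\begin{defn}
Let $U$ be a co-representation of $\G$ on $\Hs$. A state $m$ of $B(\Hs)$ is a \emph{left-invariant mean} of $U$ if
\[
m\big((\om\otimes\id)(U^*(1\otimes x)U)\big)=\om(1)m(x)\qquad(\forall x\in B(\Hs),\ \om\in L^1(\G)).
\]
\emph{Right-invariant means} are defined by interchanging $U$ and $U^*$. We call $U$ \emph{left} (\emph{right}) \emph{amenable} if it has a left-invariant (right-invariant) mean.
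\end{defn}

\begin{defn}
Given co-representations $U_k=(\id\otimes\pi_k)(\Wu)$, $k=1,2$, we say that $U_1$ is \emph{weakly contained} in $U_2$ if $\ker\pi_2\subseteq\ker\pi_1$.
\end{defn}

For groups, the next result is \cite[Corollary 5.3]{Bek}.

\begin{thm}[{\cite[Theorem 2.3]{NV}}]\label{thm:main}
Let $U_1,U_2$ be co-representations of a LCQG $\G$, with $U_1$ weakly contained in $U_2$. Then left amenability of $U_1$ implies left amenability of $U_2$, and likewise for right amenability.
\end{thm}

For a unitary $U\in L^\infty(\G)\tbar B(\Hs)$ and a unit vector $\zeta\in L^2(\G)$, define a unital map on $B(\Hs)$ by
\[
T_\zeta^U(x):=(\om_\zeta\otimes\id)(U^*(1\otimes x)U).
\]
Since the states $\om_\zeta$ span $L^1(\G)$, a state $m$ is a left-invariant mean of a co-representation $U$ if and only if $m\circ T_\zeta^U=m$ for all $\zeta$. It is a right-invariant mean if and only if $m\circ T_\zeta^{U^*}=m$ for all $\zeta$.

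Let $(e_i)_{i\in I}$ be an orthonormal basis of $L^2(\G)$ and put $u_i:=(\om_{\zeta,e_i}\otimes\id)(U)$. Then $U(\zeta\otimes\eta)=\sum_ie_i\otimes u_i\eta$, so Parseval's identity gives
\begin{equation}\label{eq:parseval}
\ip{T_\zeta^U(x)\eta}{\eta}=\sum_{i\in I}\ip{xu_i\eta}{u_i\eta}\qquad(\forall x\in B(\Hs),\ \eta\in\Hs).
\end{equation}

\begin{lem}\label{lem:key}
Let $U_k\in L^\infty(\G)\tbar B(\Hs_k)$, $k=1,2$, be unitaries. Let $\sigma$ be a representation of $B(\Hs_2)$ on $\Ks\supseteq\Hs_1$ such that
\begin{equation}\label{eq:hyp}
\sigma\big((\om\otimes\id)(U_2)\big)\eta=(\om\otimes\id)(U_1)\eta\qquad(\forall\om\in L^1(\G),\ \eta\in\Hs_1).
\end{equation}
For $x\in B(\Hs_2)$, let $\Phi(x)\in B(\Hs_1)$ be the compression of $\sigma(x)$ to $\Hs_1$. Then $\Phi$ is unital and positive, and $\Phi\circ T_\zeta^{U_2}=T_\zeta^{U_1}\circ\Phi$ for every unit vector $\zeta\in L^2(\G)$.
\end{lem}

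\begin{proof}
The first assertion is clear. Write $T_k:=T_\zeta^{U_k}$, $a_i:=(\om_{\zeta,e_i}\otimes\id)(U_1)$ and $b_i:=(\om_{\zeta,e_i}\otimes\id)(U_2)$. Let $x\ge0$ and let $F\subseteq I$ be finite. By \eqref{eq:parseval} we have $T_2(x)\ge\sum_{i\in F}b_i^*xb_i$. Applying $\sigma$ and using \eqref{eq:hyp}, we get for $\eta\in\Hs_1$
\[
\ip{\Phi(T_2(x))\eta}{\eta}\ \ge\ \sum_{i\in F}\ip{\sigma(x)\sigma(b_i)\eta}{\sigma(b_i)\eta}\ =\ \sum_{i\in F}\ip{\Phi(x)a_i\eta}{a_i\eta}.
\]
By \eqref{eq:parseval} again, the supremum of the right-hand side over $F$ is $\ip{T_1(\Phi(x))\eta}{\eta}$. Thus $\Psi:=\Phi\circ T_2-T_1\circ\Phi$ is a positive map. But $\Psi(1)=0$, so $0\le\Psi(x)\le\|x\|\Psi(1)=0$ for all $x\ge0$. Hence $\Psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $U_k=(\id\otimes\pi_k)(\Wu)$, with $\pi_k$ acting on $\Hs_k$. Weak containment says that $\pi_2(a)\mapsto\pi_1(a)$ is a well-defined representation of $\pi_2(C_0^u(\hG))\subseteq B(\Hs_2)$ on $\Hs_1$. Lemma \ref{lem:ext} yields a representation $\sigma$ of $B(\Hs_2)$ with $\sigma(\pi_2(a))\eta=\pi_1(a)\eta$ for all $a\in C_0^u(\hG)$ and $\eta\in\Hs_1$. Taking $a=(\om\otimes\id)(\Wu)$ gives \eqref{eq:hyp}. So if $m$ is a left-invariant mean of $U_1$, then Lemma \ref{lem:key} shows that the state $m\circ\Phi$ satisfies
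\[
m\circ\Phi\circ T_\zeta^{U_2}=m\circ T_\zeta^{U_1}\circ\Phi=m\circ\Phi
\]
for all $\zeta$. It is therefore a left-invariant mean of $U_2$. For right-invariant means, replace $\Wu,U_1,U_2$ by their adjoints.
\end{proof}

\begin{rem}
Neither $\sigma$ nor $m$ is assumed to be normal. This causes no trouble, because $\sigma$ is only interchanged with finite sums, and the limit is taken in $B(\Hs_1)$ before $m$ is applied.
\end{rem}

\section{Nuclearity and amenable quantum groups}\label{sec:LCQG}

We turn to the second theorem of \cite{NV}.

\begin{defn}[see \cite{BT}]
The LCQG $\G$ is \emph{amenable} if some state $m$ of $L^\infty(\G)$ satisfies $m((\om\otimes\id)\Delta(x))=\om(1)m(x)$ for all $x\in L^\infty(\G)$ and $\om\in L^1(\G)$. Its dual $\hG$ is \emph{co-amenable} if some state $\epsilon$ of $C_0(\hG)$ satisfies $(\id\otimes\epsilon)(W)=1$.
\end{defn}

We call a state $\rho$ of $C_0(\hG)$ \emph{invariant} if
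\[
(\id\otimes\rho)(W^*(1\otimes x)W)=\rho(x)1\qquad(\forall x\in C_0(\hG)).
\]

\begin{thm}[{\cite[Theorem 3.2]{NV}}]\label{thm:nuc}
For a LCQG $\G$, consider the conditions
\begin{enumerate}
\item[\textup{(a)}] $\hG$ is co-amenable;
\item[\textup{(b)}] $C_0(\hG)$ is nuclear and has an invariant state;
\item[\textup{(b$'$)}] $C_0(\hG)$ is nuclear and has a tracial state;
\item[\textup{(c)}] $\G$ is amenable.
\end{enumerate}
Then \textup{(a)}$\implies$\textup{(b)}$\implies$\textup{(c)} and \textup{(a)}$\implies$\textup{(b$'$)}. If the scaling group of $\G$ is trivial, then also \textup{(b$'$)}$\implies$\textup{(b)}.
\end{thm}

Abbreviate $A:=C_0(\hG)$. For a state $\rho$ of $A$ with GNS triple $(\Hs_\rho,\pi_\rho,\xi)$, put $W_\rho:=(\id\otimes\pi_\rho)(W)$. Applying the states $\om_\zeta$ to the definition, we see that $\rho$ is invariant if and only if
\begin{equation}\label{eq:inv}
\om_\xi\big(T_\zeta^{W_\rho}(y)\big)=\om_\xi(y)\qquad\text{for all }y\in\pi_\rho(A)\text{ and all unit vectors }\zeta\in L^2(\G).
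\end{equation}

When the scaling group is trivial, the antipode coincides with the unitary antipode $R$. Its defining property $R((\id\otimes\nu)(W))=(\id\otimes\nu)(W^*)$, $\nu\in L^1(\hG)$, then gives $(\om\otimes\id)(W^*)=\lambda(\om\circ R)$ for all $\om\in L^1(\G)$. By \cite[Proposition 2.1]{KV2} we have $R(x)=\hat Jx^*\hat J$, where the anti-unitary involution $\hat J$ is the modular conjugation of $\hG$. Therefore
\begin{equation}\label{eq:adj}
\lambda(\om_{\zeta,\eta})^*=(\om_{\eta,\zeta}\otimes\id)(W^*)=\lambda(\om_{\eta,\zeta}\circ R)=\lambda(\om_{\hat J\zeta,\hat J\eta})\qquad(\forall\zeta,\eta\in L^2(\G)).
\end{equation}

The next statement is \cite[Proposition 3.6]{NV}, where it is proved by combining the antipode with an expansion in a basis of $\Hs_\rho$. It is quicker to expand in a basis of $L^2(\G)$.

\begin{prop}\label{prop:trace}
If the scaling group of $\G$ is trivial, then every tracial state $\rho$ of $A$ is invariant.
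\end{prop}

\begin{proof}
Fix a unit vector $\zeta$ and put $u_i:=(\om_{\zeta,e_i}\otimes\id)(W_\rho)\in\pi_\rho(A)$. By \eqref{eq:adj}, the operators $u_i^*$ arise in the same way from the unit vector $\hat J\zeta$ and the orthonormal basis $(\hat Je_i)$. Hence \eqref{eq:parseval} with $x=1$ gives $\sum_iu_iu_i^*=1$ in the weak operator topology. Since $\om_\xi$ is tracial on $\pi_\rho(A)$, for $y\in\pi_\rho(A)$ we obtain
\[
\om_\xi\big(T_\zeta^{W_\rho}(y)\big)=\sum_i\om_\xi(u_i^*yu_i)=\sum_i\om_\xi(yu_iu_i^*)=\om_\xi(y),
\]
which is \eqref{eq:inv}.
\end{proof}

Two classical devices enter the proof below. Nuclearity under (a) is a case of \cite[Theorem 3.3]{BT}, and we derive it by the usual Fell absorption argument. In (b)$\implies$(c) we follow \cite{NV} in composing $\rho$ with an equivariant map, and we construct that map by Lance's tensor product trick (\cite{Lan}; see \cite[Section 3.6]{BO}).

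\begin{proof}[Proof of Theorem \ref{thm:nuc}]
(a)$\implies$(b) and (b$'$): let $\epsilon$ be a state with $(\id\otimes\epsilon)(W)=1$, so that $\epsilon(\lambda(\om))=\om(1)$. Since $\lambda(\om)\lambda(\om')=\lambda((\om\otimes\om')\circ\Delta)$, the state $\epsilon$ is multiplicative. Thus it is tracial. It is also invariant, because $\id\otimes\epsilon$ is a $*$-homomorphism sending $W$ to $1$.

To prove nuclearity, let $\pi$ and $\theta$ be commuting representations on $\Hs$ of $A$ and of another $C^*$-algebra $B$. The co-representation $U:=(\id\otimes\pi)(W)$ commutes with $1\otimes\theta(B)$. The identity $W_{12}^*U_{23}W_{12}=U_{13}U_{23}$ can be rewritten as $U_{23}W_{12}U_{23}^*=W_{12}U_{13}$. Slicing the first leg, we get for $a=\lambda(\om)$ and $b\in B$
\[
U(a\otimes\theta(b))U^*=(\om\otimes\id\otimes\id)(W_{12}U_{13})\,(1\otimes\theta(b))\in\M(A\tmin K(\Hs)).
\]
The $*$-homomorphism $\epsilon\otimes\id:\M(A\tmin K(\Hs))\to B(\Hs)$ sends this element to $(\om\otimes\id)(U)\theta(b)=\pi(a)\theta(b)$. Consequently,
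\[
\Big\|\sum_k\pi(a_k)\theta(b_k)\Big\|\le\Big\|U\Big(\sum_ka_k\otimes\theta(b_k)\Big)U^*\Big\|\le\Big\|\sum_ka_k\otimes b_k\Big\|_{\min}
\]
for finite families $b_k\in B$ and $a_k\in\lambda(L^1(\G))$, and by density for $a_k\in A$. So $A$ is nuclear.

(b)$\implies$(c): let $\rho$ be an invariant state and put $N:=\pi_\rho(A)'$. By nuclearity, $a\otimes n\mapsto\pi_\rho(a)n$ defines a representation of $A\tmin N$ on $\Hs_\rho$. Apply Lemma \ref{lem:ext} to the inclusion $A\tmin N\subseteq B(L^2(\G))\tmin N$, and call the resulting representation $\tilde\sigma$. Then $\sigma(x):=\tilde\sigma(x\otimes1)$ is a representation of $B(L^2(\G))$, and $\sigma(a)$ restricts to $\pi_\rho(a)$ on $\Hs_\rho$ for $a\in A$. Thus Lemma \ref{lem:key} applies to $U_1=W_\rho$ and $U_2=W$. Let $\Phi:B(L^2(\G))\to B(\Hs_\rho)$ be the map it provides.

For $n\in N$ and $a\in A$ we have
\[
\tilde\sigma(1\otimes n)\pi_\rho(a)\xi=\tilde\sigma(a\otimes n)\xi=n\pi_\rho(a)\xi.
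\]
Hence $\Hs_\rho$ reduces the $*$-algebra $\tilde\sigma(1\otimes N)$, and $\tilde\sigma(1\otimes n)$ acts on it as $n$. Since $\sigma(x)$ commutes with $\tilde\sigma(1\otimes N)$, its compression $\Phi(x)$ lies in $N'=\pi_\rho(A)''$. Both sides of \eqref{eq:inv} are normal functionals of $y$, so \eqref{eq:inv} holds for all $y\in\pi_\rho(A)''$. The state $m:=\om_\xi\circ\Phi$ therefore satisfies
\[
m\circ T_\zeta^W=\om_\xi\circ T_\zeta^{W_\rho}\circ\Phi=\om_\xi\circ\Phi=m
\]
for all unit vectors $\zeta$. On $L^\infty(\G)$ we have $T_\zeta^W=(\om_\zeta\otimes\id)\circ\Delta$, so the restriction of $m$ to $L^\infty(\G)$ shows that $\G$ is amenable.

(b$'$)$\implies$(b) for trivial scaling group: this is Proposition \ref{prop:trace}.
\end{proof}

\begin{rem}
For discrete $\G$, Tomatsu \cite{Tom} proved (c)$\implies$(a). Conditions (a), (b) and (c) are then equivalent, as noted in \cite{NV}, and Anderson-Sackaney \cite{AS} showed that (b$'$) can be added to the list. For arbitrary $\G$, Crann \cite{Cra} proved (b)$\implies$(a), confirming a conjecture made in \cite{NV}. These further results are neither used nor reproved here.
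\end{rem}

\end{document}
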